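\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem*{notat}{Notation}

\numberwithin{equation}{section}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The number of points of a $\lambda$-design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\lambda$-design is a family of $v$ subsets of a $v$-set, of sizes greater
than $\lambda$ and not all equal, any two of which have exactly $\lambda$
points in common.  Ryser and Woodall conjectured that every $\lambda$-design
comes from a symmetric design by complementation with respect to a block.
For $\lambda\ge2$ this would imply $4\lambda-1\le v\le\lambda^2+\lambda+1$,
but the best general upper bound on $v$ has been cubic in $\lambda$.  In this
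paper we prove both inequalities, and show that equality holds only for the
designs that come from Hadamard designs and from projective planes.  We also
prove the conjecture of Ryser and Woodall itself for all $\lambda$-designs
with $v\ge6\lambda(\sqrt\lambda+2)$.  The proofs compare the row and column
Gram matrices of a normalized incidence matrix, and exploit the integrality
of their entries.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

If $v$ subsets of a $v$-set meet pairwise in exactly $\lambda$ points, how
large, and how small, can $v$ be?  We call the subsets \emph{blocks}, and
assume that $\lambda\ge1$ and that every block has more than $\lambda$ points.
The number of blocks in a family with constant intersections cannot then
exceed the number of points, so the question concerns the case of equality in
the nonuniform Fisher inequality.  When all blocks have the same size the
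family is a \emph{symmetric design}.  Otherwise it is a
\emph{$\lambda$-design}.

Only one construction of $\lambda$-designs is known.  Take a symmetric design
whose blocks have size $k$ and meet pairwise in $\mu$ points, with
$k\ne2\mu$.  Keep one block $B$, and replace every other block by its
symmetric difference with $B$.  The result is a $\lambda$-design with
$\lambda=k-\mu$, and is said to be of \emph{type~1}.  Ryser~\cite{Ry} and
Woodall~\cite{Wo} conjectured that there are no others.

For $\lambda=1$ this is a theorem of de Bruijn and Erd\H{o}s~\cite{dBE}.  The
conjecture has been proved for prime $\lambda$ by Singhi and
Shrikhande~\cite{SS}, and for twice a prime by Seress~\cite{Se2}.  Following
work of several authors on small values, Weisz~\cite{We} showed that every
$\lambda$-design with $\lambda\le34$ is of type~1.  There are also results
for values of $v$ of special arithmetic form, beginning with those of Ionin
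and Shrikhande~\cite{IS1}.  The subject is surveyed
in~\cite[Chapter~14]{IS2}.

When $\lambda=1$ every $v\ge3$ occurs.  When $\lambda\ge2$, a design of
type~1 satisfies
\begin{equation}\label{range}
4\lambda-1\le v\le\lambda^2+\lambda+1,
\end{equation}
and so every $\lambda$-design is conjectured to do so.  To our knowledge
neither inequality has been established in general.  Woodall~\cite{Wo} showed
that $v$ is bounded in terms of $\lambda$, but the known bound is cubic.
Parulekar and Sane~\cite{PS} obtained a quadratic bound under an additional
hypothesis on the design.  We prove~\eqref{range} with no such hypothesis.

\begin{theo}\label{theo:range}
Every $\lambda$-design with $\lambda\ge2$ satisfies~\eqref{range}.  The lower
bound is attained exactly by the type~1 designs obtained from Hadamard
$2$-$(4\lambda-1,2\lambda-1,\lambda-1)$ designs.  The upper bound is attained
exactly by the type~1 designs obtained from projective planes of order
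$\lambda$ or their complements.
\end{theo}

For a design that is not of type~1 the upper bound can be lowered
considerably.

\begin{theo}\label{theo:type}
A $\lambda$-design that is not of type~1 satisfies
\begin{equation*}
4\lambda\le v<6\lambda\bigl(\sqrt\lambda+2\bigr).
\end{equation*}
\end{theo}

Thus the conjecture of Ryser and Woodall holds for all but a proportion
$O(\lambda^{-1/2})$ of the values of $v$ in~\eqref{range}, whatever the
arithmetic nature of $v$ and $\lambda$.  We do not settle it for the
remaining values.

Our starting point is the normalization of Ryser and Woodall, together with a
criterion for type~1 due in substance to Woodall~\cite{Wo} and
Seress~\cite{Se1}.  Both are proved in Section~\ref{sect:props}, in the form
that we need.  The criterion rests on the fact that a certain vector of small
norm has all of its entries in one coset of the integers.  We apply the same
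idea to the sum of that vector and a multiple of a row of the incidence
matrix, and combine the resulting inequalities with an averaging argument.
The proof of Theorem~\ref{theo:type} is self-contained.  So is that of
Theorem~\ref{theo:range}, except that for $\lambda\le33$ the upper bound is
taken from the theorem of Weisz quoted above.

\section{Some properties of $\lambda$-designs}\label{sect:props}

Throughout, $B_1,\dots,B_v$ are the blocks of a $\lambda$-design on a point
set $X$.  Points are denoted by $x$ and $y$, and the indices $i$ and $j$ run
from $0$ to $v$.

\subsection{Complementation}
Put $B_0=\emptyset$ and $n_0=\lambda$, and put $n_i=|B_i|-\lambda$ for
$i\ge1$.  The $n_i$ are positive integers, and
\begin{equation}\label{star}
|B_i\sd B_j|=n_i+n_j\qquad(i\ne j).
\end{equation}
In particular the $v+1$ sets are distinct.

\begin{lem}\label{lem:allbutone}
If all but at most one of $n_0,\dots,n_v$ are equal, then the design is of
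type~1.
\end{lem}
\begin{proof}
The blocks do not all have the same size, so there is an exceptional index
$j$, and $j\ge1$.  The other $n_i$ equal $\lambda$.  By~\eqref{star}, the $v$
sets $B_i\sd B_j$ with $i\ne j$ have size $\lambda+n_j$ and meet pairwise in
$n_j$ points.  They form a symmetric design that has $B_j$ as a block, and
complementation with respect to this block returns the given design.
\end{proof}

\subsection{Gram matrices}
Equation~\eqref{star} is unaffected if each $B_i$ is replaced by its
symmetric difference with a fixed set.  We use this freedom to normalize the
design.

\begin{lem}\label{lem:orth}
There are a set $S\subseteq X$ and numbers $0<p<\frac12$ and $q=1-p$ with the
following property.  If $a_i$ is the indicator vector of $A_i:=B_i\sd S$,
then the square matrix with rows
\begin{equation*}
n_i^{-1/2}\bigl(\sqrt{pq},\ a_i-p\one\bigr),\qquad 0\le i\le v,
\end{equation*}
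is orthogonal.
\end{lem}
\begin{proof}
Let $z_i$ be the indicator vector of $B_i$.  If $\sum\sigma_i=\sum\tau_i=0$,
then~\eqref{star} gives
\begin{equation*}
\Bigl(\sum_i\sigma_iz_i\Bigr)\cdot\Bigl(\sum_j\tau_jz_j\Bigr)
=-\frac12\sum_{i\ne j}\sigma_i\tau_j(n_i+n_j)=\sum_in_i\sigma_i\tau_i.
\end{equation*}
Put $\kappa=(\sum1/n_i)^{-1}$, $\pi_i=\kappa/n_i$ and $o=\sum\pi_iz_i$.  The
formula shows that $(z_i-o)\cdot(z_j-o)$ equals $n_i-\kappa$ if $i=j$ and
$-\kappa$ otherwise.  Hence the square matrix with rows
$n_i^{-1/2}(\sqrt\kappa,\,z_i-o)$ is orthogonal.

The column belonging to the point $x$ has squared length
$o(x)(1-o(x))/\kappa$, because $z_i(x)\in\{0,1\}$.  Therefore
$o(x)\in\{p,q\}$, where $p\le q$ are the roots of $\xi(1-\xi)=\kappa$.  Let
$S$ consist of the points with $o(x)\ne p$.  Passing from $z_i-o$ to
$a_i-p\one$ negates the columns belonging to $S$, which preserves
orthogonality.  Finally, if $p=\frac12$, then every
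$n_i=|a_i-p\one|^2+pq$ equals $(v+1)/4$, and all blocks have the same size.
\end{proof}

\begin{notat}
We put
\begin{equation*}
\beta=q-p,\qquad r=p(v-1)+1,\qquad k_i=|A_i|,\qquad h_i=k_i-r.
\end{equation*}
Thus $0<\beta<1$ and $pv=r-q$.  We write $i\ni x$ to mean $x\in A_i$.
\end{notat}

The inner products of the rows in Lemma~\ref{lem:orth} give
\begin{gather}
n_i=\beta k_i+pr=qr+\beta h_i=qk_i-ph_i,\label{ni}\\
|A_i\cap A_j|=p(r+h_i+h_j)\qquad(i\ne j).\label{meet}
\end{gather}
Those of the columns say that, when $i$ is chosen with probability
$\pi_i=pq/n_i$, the $v$ events $i\ni x$ have probability $p$ and are pairwise
independent.  That is,
\begin{equation}\label{cols}
\sum_{i\ni x}\frac1{n_i}=\frac1q,\qquad
\sum_{i\ni x,y}\frac1{n_i}=\frac pq\qquad(x\ne y).
\end{equation}

\begin{lem}\label{lem:r}
Every point $x$ lies in exactly $r$ of the sets $A_i$, and
\begin{equation}\label{balance}
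\sum_{i\ni x}\frac{h_i}{n_i}=0.
\end{equation}
\end{lem}
\begin{proof}
By~\eqref{cols}, $\sum_{i\ni x}k_i/n_i=(1+p(v-1))/q=r/q$, which
gives~\eqref{balance}.  By~\eqref{ni}, the number of sets containing $x$ is
$\sum_{i\ni x}(qr+\beta h_i)/n_i=r$.
\end{proof}

It follows that $r$ is an integer and that $p$ is rational.  Write
\begin{equation*}
p=\frac cs,\qquad q=\frac ds,\qquad\beta=\frac bs,
\end{equation*}
where $c$ and $s$ are coprime positive integers.  Then $b=d-c$ is coprime to
$cd$.  Comparing the intersections of $A_i$ and $A_j$ with a third set
in~\eqref{meet} shows that $p(h_i-h_j)$ is an integer.  Hence
\begin{equation}\label{cong}
h_i\equiv h_j\pmod s,\qquad n_i\equiv n_j\pmod b.
\end{equation}

\subsection{The sets through a point}\label{subsect:local}
Fix a point $x$, and let $f_i$ be the restriction of $a_i-p\one$ to the $v-1$
points other than $x$.  For a vector $w$ indexed by these points, write
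$\Sigma w$ for the sum of its entries.  Define
\begin{equation*}
u_x=\sum_{i\ni x}f_i,\qquad H_x=\sum_{i\ni x}h_i.
\end{equation*}
The entry $u_x(y)$ is the number of sets $A_i$ containing both $x$ and $y$,
minus $pr$.  All entries of all the vectors $u_x$ therefore lie in
$\delta+\mathbb Z$, where
\begin{equation*}
\delta=\lceil pr\rceil-pr.
\end{equation*}

We have $\Sigma f_i=h_i+1-a_i(x)$.  For $i\ne j$, Lemma~\ref{lem:orth} gives
$f_i\cdot f_j=-pq-(a_i(x)-p)(a_j(x)-p)$.  This is $-q$, $0$ or $-p$ according
as both, one or neither of the two sets contains $x$.  For $i=j$ one must add
$n_i$.  Using~\eqref{ni} and $q(r-1)=pq(v-1)$, we obtain
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & \Sigma f_i & u_x\cdot f_i & f_i\cdot f_i\\ \hline
i\ni x & h_i & \beta h_i & n_i-q=\beta h_i+pq(v-1)\\
i\not\ni x & h_i+1 & 0 & n_i-p=\beta(h_i+1)+pq(v-1)
\end{array}
\end{equation}
Summing over $i\ni x$ gives $\Sigma u_x=H_x$ and $u_x\cdot u_x=\beta H_x$.
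Consequently
\begin{equation}\label{woodall}
\sum_{y\ne x}u_x(y)\bigl(u_x(y)-\beta\bigr)=0.
\end{equation}

\subsection{The criterion of Woodall and Seress}

\begin{lem}\label{lem:crit}
If the design is not of type~1, then $0<\delta<\beta$.
\end{lem}
\begin{proof}
Suppose that $\delta=0$ or $\delta\ge\beta$.  No element of $\delta+\mathbb Z$
then lies strictly between $0$ and $\beta$, so every term
of~\eqref{woodall} vanishes.  Since $0$ and $\beta$ are incongruent
modulo~$1$, either $u_x=0$ for all $x$ or $u_x=\beta\one$ for all $x$.  In the
first case~\eqref{table} shows that $h_i=0$ whenever $A_i\ne\emptyset$.  In
the second it shows that $h_i=-1$ whenever $A_i\ne X$.  In both cases the
design is of type~1, by~\eqref{ni} and Lemma~\ref{lem:allbutone}.
\end{proof}

\section{Constraints on designs not of type~1}\label{sect:constraints}

In this section and the next two we assume that the design is not of type~1.
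Then $pr$ is not an integer, so by~\eqref{ni} no $A_i$ is empty.  Also
$s\delta$ is an integer strictly between $0$ and $b$, so $b\ge2$.

\subsection{Integrality}
Define
\begin{equation*}
g_i=2ph_i-\delta.
\end{equation*}
By~\eqref{ni}, $g_i=k_i-n_i-\lceil pr\rceil$.  The $g_i$ are therefore
integers, and by~\eqref{cong} they are all congruent modulo $2c$.

\begin{lem}\label{lem:pr}
We have $pr>1$.
\end{lem}
\begin{proof}
Otherwise $\delta=1-pr$.  No term of~\eqref{woodall} is zero, so some term is
negative, and for this term $u_x(y)=\delta$.  The points $x$ and $y$ then lie
together in exactly one set $A_i$, and $n_i=q/p$ by~\eqref{cols}.
Now~\eqref{ni} gives $\beta h_i=q\delta/p$, whence
$g_i=\delta(2q-\beta)/\beta=\delta/\beta$.  This is not an integer.
\end{proof}

\subsection{Three inequalities}

\begin{lem}\label{lem:three}
For every point $x$,
\begin{align}
2(p+\delta)H_x&\le(v-1)\delta(1+\delta),\label{I0}\\
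H_x-h_i&\ge\tfrac12(v-1)\delta&&\text{if $i\ni x$},\label{I1}\\
H_x+h_i+1&\le\tfrac12(v-1)(\beta+\delta)&&\text{if $i\not\ni x$}.\label{I2}
\end{align}
\end{lem}
\begin{proof}
The product of two consecutive integers is nonnegative.  Hence a vector $w$
whose $v-1$ entries lie in $\phi+\mathbb Z$ satisfies
\begin{equation}\label{consecutive}
w\cdot w-(2\phi+1)\Sigma w+(v-1)\phi(\phi+1)\ge0.
\end{equation}
The choice $w=u_x$, $\phi=\delta$ gives~\eqref{I0}.

If $i\ni x$, take $w=u_x-f_i$ and $\phi=\delta-q$.  By~\eqref{table},
$\Sigma w=H_x-h_i$ and $w\cdot w=\beta\Sigma w+pq(v-1)$.  Since
$2\phi+1=2\delta-\beta$ and $\phi(\phi+1)=\delta^2-\beta\delta-pq$,
inequality~\eqref{consecutive} becomes
$(\beta-\delta)\bigl(2\Sigma w-(v-1)\delta\bigr)\ge0$.  This is~\eqref{I1}.

If $i\not\ni x$, take $w=u_x+f_i$ and $\phi=\delta-p$.  Now
$\Sigma w=H_x+h_i+1$, and again $w\cdot w=\beta\Sigma w+pq(v-1)$.  Since
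$2\phi+1=2\delta+\beta$ and $\phi(\phi+1)=\delta^2+\beta\delta-pq$, we get
$\delta\bigl((v-1)(\beta+\delta)-2\Sigma w\bigr)\ge0$.  This is~\eqref{I2}.
\end{proof}

\subsection{A bound on $\delta$}
The next lemma is the main step toward the upper bounds.  We
apply~\eqref{I1} to the largest set through a well-chosen point.  The point is
found by the double count of reciprocal sizes that is familiar from proofs of
the de Bruijn--Erd\H{o}s theorem.

\begin{lem}\label{lem:delta}
We have $\delta<2p$.
\end{lem}
\begin{proof}
Since $\sum_x\sum_{i\ni x}1/k_i=v+1$, there is a point $x$ with
$\sum_{i\ni x}1/k_i\le1+1/v$.  From~\eqref{ni} we have the identities
\begin{equation*}
\frac{ph_i^2}{n_ik_i}=q\frac{h_i}{n_i}+\frac r{k_i}-1,\qquad
h_i=\frac{\beta h_i^2}{n_i}+qr\frac{h_i}{n_i}.
\end{equation*}
Sum each of them over the $r$ indices $i\ni x$.  By~\eqref{balance},
\begin{equation*}
\sum_{i\ni x}\frac{h_i^2}{n_ik_i}\le\frac r{pv}=\frac r{r-q},\qquad
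H_x=\beta\sum_{i\ni x}\frac{h_i^2}{n_i}.
\end{equation*}
Let $K$ be the largest size of a set $A_i$ containing $x$.  Then
$H_x\le\beta rK/(r-q)$, and $K\ge r$ by~\eqref{balance}.  Lemma~\ref{lem:pr}
gives $\beta r=r-2pr<r-2$, so that $\beta r/(r-q)<1$.  Applying~\eqref{I1} to
the set of size $K$, we find
\begin{equation*}
\frac{(r-1)\delta}{2p}\le H_x-K+r
\le r-K\Bigl(1-\frac{\beta r}{r-q}\Bigr)\le\frac{\beta r^2}{r-q}.
\end{equation*}
As $\beta r^2<r(r-2)<(r-1)(r-q)$, the lemma follows.
\end{proof}

\section{The lower bound}\label{sect:lower}

Since $n_0=\lambda$, the inequality $v\ge4\lambda$ is contained in the
following.

\begin{theo}\label{theo:lower}
If the design is not of type~1, then $4n_i\le v$ for every $i$.
\end{theo}
\begin{proof}
Fix $i$, and write $A$, $k$, $h$, $n$ for $A_i$, $k_i$, $h_i$, $n_i$.  Put
$Y=k-pv=h+q$.  By~\eqref{ni}, $n=pq(v+1)+\beta Y$, and since $4pq=1-\beta^2$,
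\begin{equation}\label{excess}
4n-(v+1)=\beta\bigl(4Y-\beta(v+1)\bigr).
\end{equation}
We bound $Y$ in two ways.

First choose a point $x\in A$.  Inequalities~\eqref{I0} and~\eqref{I1} give
$2(p+\delta)h\le(v-1)q\delta$, that is,
\begin{equation}\label{first}
2(p+\delta)Y\le(v+1)q\delta+2pq.
\end{equation}

Next, by~\eqref{ni} and~\eqref{meet}, the inner product
$(a_i-p\one)\cdot a_j$ equals $ph$ if $j\ne i$ and $ph+n$ if $j=i$.  Moreover
$\sum_jh_j=vr-(v+1)r=-r$.  Therefore
\begin{equation*}
q\sum_{y\in A}H_y-p\sum_{y\notin A}H_y
=\sum_jh_j\,(a_i-p\one)\cdot a_j=h(n-pr)=\beta hk.
\end{equation*}
Estimate the first sum on the left by~\eqref{I1} and the second
by~\eqref{I2}.  Using $qk-p(v-k)=Y$ and $hk+(h+1)(v-k)=(v-1)Y$, we obtain
$(2p+\delta)Y\le p\beta(v-k)$.  Since $v-k=qv-Y$, this says
\begin{equation}\label{second}
(\delta+2p+p\beta)Y\le pq\beta v.
\end{equation}

Now suppose that $4n\ge v+1$.  Then $Y\ge\beta(v+1)/4$ by~\eqref{excess}.
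Inserting this in~\eqref{first} and~\eqref{second} gives, respectively,
\begin{equation*}
\delta\ge p\beta-\frac{4pq}{v+1}\qquad\text{and}\qquad
\delta\le p\beta-\frac{4pq}{v+1}.
\end{equation*}
Equality must therefore hold at every step.  In particular $4n=v+1$ and
$\delta=p\beta-pq/n$.  Equality also holds in~\eqref{I0} at the point $x$, so
every entry of $u_x$ is $\delta$ or $\delta+1$.

The number $s^2\delta=cb-cd/n$ is an integer.  Hence $n$ divides $cd$, and is
coprime to $b$.  By~\eqref{cong}, every $n_j$ is congruent to $n$ modulo $b$,
and so is invertible modulo $b$.  We may thus reduce the second equation
of~\eqref{cols} modulo $b$.  It shows that the number of sets containing $x$
and $y$ is congruent to $cnd^{-1}$, whatever the point $y\ne x$.  Since
$b\ge2$, the values $\delta$ and $\delta+1$ cannot both occur in $u_x$.  So
$u_x$ is constant, and by~\eqref{woodall} its value is $0$ or $\beta$.  This
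contradicts $0<\delta<\beta$.
\end{proof}

\section{The upper bound}\label{sect:upper}

The number $\delta$ is a multiple of $1/s=p/c$, and $0<\delta<2p$ by
Lemma~\ref{lem:delta}.  One of the following three cases therefore holds.  We
attach constants $e$, $D$ and $M$ to each.
\begin{equation*}
\begin{array}{cl|ccc}
 & \text{case} & e & D & M\\ \hline
\text{(a)} & \delta\le p & 1 & 1 & 2\\
\text{(b)} & \delta=3p/2,\ c=2 & 3/2 & 3 & 8/3\\
\text{(c)} & p<\delta<2p,\ c\ge3 & 2 & 5 & 3
\end{array}
\end{equation*}
In every case $\delta\le ep$ and $D\le2c-1$.  We shall bound $pv$ from above
in terms of $\lambda$, and then $p$ from below.

\subsection{The size of $\lambda$}

\begin{lem}\label{lem:size}
We have $pq(v-1)\le M(\lambda-q)$.
\end{lem}
\begin{proof}
Choose a point $x\in A_0$.  Put $m=1$ in case~(a) and $m=2$ otherwise, and let
$w=u_x+mf_0$.  By~\eqref{table}, and since $n_0=\lambda$,
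\begin{equation}\label{shifted}
\begin{aligned}
\sum_{y\ne x}w(y)\bigl(w(y)-\beta\bigr)&=m\beta h_0+m^2(\lambda-q)\\
&=m\bigl((m+1)(\lambda-q)-pq(v-1)\bigr).
\end{aligned}
\end{equation}
The entries of $w$ lie in $\delta-mp+\mathbb Z$, and $-p<\delta-mp\le0$.
Because $\beta=1-2p$, none of them lies strictly between $0$ and $\beta$.  The
left side of~\eqref{shifted} is therefore nonnegative, which settles cases~(a)
and~(c).

In case~(b) the entries lie in $-p/2+\mathbb Z$.  Each term on the left is
then at least $\frac p2(1-\frac{3p}2)\ge pq/4$.  Hence
$3(\lambda-q)\ge\frac98\,pq(v-1)$, as required.
\end{proof}

\subsection{The spread of the sizes}
Lemma~\ref{lem:delta} also forces every $k_i$ to keep away from $r$, whereas
the variance of the $k_i$ is known exactly.

\begin{lem}\label{lem:spread}
Put $t=1/p$.  In cases \textup{(a)}, \textup{(b)} and \textup{(c)}
respectively,
\begin{equation}\label{quadratics}
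t^2\le8\lambda+1,\qquad 3t^2-7t\le\tfrac{32}3\lambda+2,\qquad
5t^2-16t\le12\lambda+4.
\end{equation}
\end{lem}
\begin{proof}
Choose $i$ with probability $\pi_i$.  By pairwise independence, $k_i$ has mean
$pv$ and variance $pqv$.  Hence $g_i$ has variance $4p^3qv$ and mean $-\eta$,
where
\begin{equation*}
0<\eta:=2pq+\delta<2pq+\beta<1.
\end{equation*}
No $g_i$ is zero, since $g_i=0$ would give $h_i=\delta/(2p)$, which lies
strictly between $0$ and $1$.

Let $g_-$ be the largest negative member, and $g_+$ the smallest positive
member, of the residue class modulo $2c$ that contains the $g_i$.  Then
$(g_i-g_-)(g_i-g_+)\ge0$ for all $i$.  Taking the mean gives
\begin{equation*}
4p^3qv\ge(-g_--\eta)(g_++\eta).
\end{equation*}
Both factors are at least $1-\eta$, and their sum is at least $2c\ge D+1$.  So
their product is at least $(1-\eta)(D+\eta)$.  Using $\eta\le p(2q+e)$ and
Lemma~\ref{lem:size}, we conclude that
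\begin{equation*}
D-(D-1)\eta\le4p^3qv+\eta^2\le p^2\bigl(4M\lambda+4q(1+e-M)+e^2\bigr).
\end{equation*}
Now use $\eta<(2+e)p$ on the left and $q>\frac12$ on the right, and multiply
by $t^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:type}}
The lower bound was proved in Section~\ref{sect:lower}.  Since
$1/(pq)=t+1/q$, Lemma~\ref{lem:size} reads
\begin{equation}\label{vbound}
v-1\le M(\lambda-q)(t+1/q).
\end{equation}
As $Mq(t+1/q)>1$ and $1/q<2$, it follows that $v<M\lambda(t+2)$.  The three
inequalities~\eqref{quadratics} imply, respectively,
\begin{equation*}
t\le3\sqrt\lambda,\qquad t\le\tfrac94\sqrt\lambda+\tfrac52,\qquad
t\le2\sqrt\lambda+2.
\end{equation*}
Indeed, a larger $t$ would make the left side of~\eqref{quadratics} exceed
$9\lambda$, $\frac{243}{16}\lambda$ and $20\lambda+8\sqrt\lambda-12$ in the
three cases, and for $\lambda\ge1$ each of these is at least the corresponding
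right side.  In every case, then, $M(t+2)\le6\sqrt\lambda+12$.  \qed

\subsection{Comparison with $\lambda^2+\lambda+1$}
For large $\lambda$, Theorem~\ref{theo:type} already gives the upper bound
in~\eqref{range}.  A little more care brings us down to the values covered by
the theorem of Weisz.

\begin{lem}\label{lem:small}
If the design is not of type~1 and $v\ge\lambda^2+\lambda+1$, then
$\lambda\le33$.
\end{lem}
\begin{proof}
Suppose that $\lambda\ge34$.  Lemma~\ref{lem:size} gives
$pq<3/(\lambda+1)<0.09$, so $q>0.9$.  By~\eqref{vbound},
\begin{equation*}
M(t+1/q)\ge\frac{\lambda(\lambda+1)}{\lambda-q}>\lambda+1+q.
\end{equation*}
Hence $\lambda<Mt+M/0.9-1.9$, which gives the first inequality in each row of
the following table.  Substituting it in~\eqref{quadratics} gives the second,
and the last two follow in turn.
\begin{equation*}
\begin{array}{c|llll}
\text{(a)} & \lambda<2t+0.33 & t^2-16t<3.7 & t<16.3 & \lambda<33\\[2pt]
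\text{(b)} & \lambda<\frac83t+1.07 & 3t^2-\frac{319}9t<13.5 & t<12.2
 & \lambda<33.7\\[2pt]
\text{(c)} & \lambda<3t+1.44 & 5t^2-52t<21.3 & t<10.8 & \lambda<33.9
\end{array}
\end{equation*}
Each case contradicts $\lambda\ge34$.
\end{proof}

\section{The range of $v$}\label{sect:range}

We can now prove Theorem~\ref{theo:range}.  If the design is not of type~1,
then $v\ge4\lambda$ by Theorem~\ref{theo:lower}.  Also $\lambda\ge35$
by~\cite{We}, and so $v\le\lambda^2+\lambda$ by Lemma~\ref{lem:small}.  Both
inequalities in~\eqref{range} thus hold strictly.

If the design is of type~1, it comes from a symmetric design with
intersections of size $\mu\ge1$ and blocks of size $k=\lambda+\mu$, where
$\mu\ne\lambda$.  The standard relation $k(k-1)=\mu(v-1)$ becomes
\begin{equation*}
v=2\lambda+\mu+\frac{\lambda(\lambda-1)}\mu.
\end{equation*}
So $v-2\lambda$ is the sum of two positive integers with product
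$\lambda(\lambda-1)$.  This sum is least when the integers are $\lambda-1$ and
$\lambda$.  Then $v=4\lambda-1$ and $\mu=\lambda-1$, and the symmetric design
is a Hadamard design.  The sum is greatest when the integers are $1$ and
$\lambda(\lambda-1)$.  Then $v=\lambda^2+\lambda+1$, and the symmetric design
is a projective plane of order $\lambda$ or the complement of one.  \qed

\section{Conclusion and outlook}

We have shown that the number of points of a $\lambda$-design with
$\lambda\ge2$ lies between $4\lambda-1$ and $\lambda^2+\lambda+1$.  The first
value occurs if and only if there is a Hadamard matrix of order $4\lambda$,
and the second if and only if there is a projective plane of order $\lambda$.
Each bound is therefore attained for infinitely many $\lambda$.

The conjecture of Ryser and Woodall remains open for
$4\lambda\le v<6\lambda(\sqrt\lambda+2)$.  We have not tried to optimize the
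constant $6$.  The exponent $3/2$ comes from Lemma~\ref{lem:spread}, which
compares the distance of order $1/p$ that each $k_i$ must keep from $r$ with
the standard deviation of the $k_i$, of order $\sqrt r$.  Once $p$ is much
larger than $r^{-1/2}$ this comparison says nothing, and we expect that
lowering the exponent will require a further idea.

\end{document}
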